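\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Road}{\mathbb{T}^{p-1}}
\newcommand{\RoadN}{\mathbb{T}_N^{p-1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}_N}
\newcommand{\LN}{\mathcal{L}_N}
\newcommand{\BN}{\mathcal{B}_N}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{\textbf{\Large One mode at a time:\\ A short proof of the hydrodynamic limit\\ towards the field-road diffusion model}}
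\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alfaro, Mourragui and Tréton which derives the field-road diffusion model from an exclusion process. The empirical measure is tested against the eigenfunctions of the limit system. For these test functions the boundary terms cancel at the microscopic level, and each coefficient of the empirical measure decays exponentially, up to a vanishing error. The exclusion rule extends the convergence to all continuous test functions, uniformly in time. The same eigenfunctions give existence and uniqueness of the weak solution. The proof needs no tightness argument, entropy bound, replacement lemma or random walk estimate.
\end{abstract}

\noindent\textbf{MSC2020:} 60K35, 60J27, 82C22, 35K57.

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Alfaro, Mourragui and Tréton \cite{AMT}: an exclusion process living on a discrete cylinder and on a copy of its base has the \emph{field-road diffusion model} as its hydrodynamic limit. The limit system, recalled in subsection \ref{ss:pde}, is linear and symmetric. It has a basis of smooth eigenfunctions, which we call \emph{modes}. When the empirical measure is tested against a mode with eigenvalue $\lambda$, it solves the scalar equation $X'=-\lambda X$, up to an error of order $1/N$ and a small martingale. We deduce the whole theorem from this fact. Subsection \ref{ss:ips} places the argument among earlier ones.

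\subsection{The field-road model}\label{ss:pde}

Berestycki, Roquejoffre and Rossi \cite{BRR} proposed the field-road model to study how a line of fast diffusion affects a biological invasion. Its purely diffusive version was solved in the half-space in \cite{ADT}, and its long time behavior in a bounded domain was studied in \cite{AC}.

Let $p\ge2$ and $\TT=\R/\mathbb Z$. The field is the cylinder $\Lambda=\Road\times(0,1)$, with points $(x,y)$, and the road is $\Road$. Given $d,D,\alpha>0$, the densities $v(t,x,y)$ in the field and $u(t,x)$ on the road obey
\begin{equation}\label{syst}
\left\{
\begin{array}{ll}
\partial_t v=d\Delta v & \text{in }\Lambda,\\[1mm]
-d\,\partial_y v|_{y=0}=\alpha\,(u-v|_{y=0}) & \text{on }\Road,\\[1mm]
\partial_t u=D\Delta_x u+\alpha\,(v|_{y=0}-u)\qquad & \text{on }\Road,\\[1mm]
\partial_y v|_{y=1}=0 & \text{on }\Road,
\end{array}\right.
\end{equation}
and start from measurable data
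\begin{equation}\label{data}
v|_{t=0}=v_0:\Lambda\to[0,1],\qquad u|_{t=0}=u_0:\Road\to[0,1].
\end{equation}

\subsection{Exclusion processes with slow boundaries}\label{ss:ips}

The proof in \cite{AMT}, the only one we know for this model, follows the entropy method \cite{KL} in the form developed for slow boundaries in \cite{BMNS}. It establishes tightness, and then identifies the limit points by an energy estimate and two replacement lemmas. These rest on entropy bounds, Dirichlet form estimates and the Feynman--Kac formula. Uniqueness is obtained last, from a backward problem with sources. The replacement lemmas are needed because a general test function leaves boundary occupation variables in Dynkin's formula.

For other linear particle systems, replacement lemmas have been avoided by duality. One reduces the problem to a single random walk, through a mild formulation or a corrected empirical measure: see Nagy \cite{Nagy}, Faggionato \cite{Fag}, and Redig, Saada and Sau \cite{RSS}. With slow boundaries, this was done by Franceschini, Gonçalves and Sau \cite{FGS}, whose test functions are built from the limiting Laplacian, and by Dello Schiavo, Portinale and Sau \cite{DPS}, who obtain finite-dimensional convergence in Lipschitz domains without tightness. This route requires an approximation result for the generator or the semigroup of the walk, and a further argument for convergence in path space.

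Our proof is closest to \cite{FGS} and to the work of Franco, Gonçalves and Neumann \cite{FGN}, who study fluctuations with test functions satisfying the Robin conditions, and with the associated Sturm--Liouville basis. Following a single eigenfunction along the dynamics is also the idea of Wilson's lower bounds on mixing times \cite{Wil}. The generator computations below are those of \cite[Section 3.1]{AMT}, specialized to modes. The cancellation we exploit appears at the macroscopic level in the uniqueness proof of \cite[Section 5]{AMT}.

What we add is the observation that the modes of the coupled system suffice for the whole theorem. They need no discrete correction, they give convergence uniformly in time directly, and they solve the Cauchy problem. The method does rely on the linearity of the model and on the smoothness of the modes, and so is less robust than the entropy method.

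\section{Notations and main result}

The model, the definitions and the assumptions are those of \cite{AMT}. A short table of notations follows the Appendix.

\subsection{Sets and related notations}

Fix $T>0$ and $b\in[0,1]$. For $N\ge3$, let $\TT_N=\mathbb Z/N\mathbb Z$. The microscopic road is $\RoadN$, with sites $i,k$. The microscopic field is
\[
\Lambda_N=\RoadN\times\{1,\dots,N-1\},
\]
with sites $z=(i,j)$. In either lattice, $\sim$ is the nearest-neighbor relation, and a \emph{bond} is an unordered pair of neighbors.\footnote{A sentence following the generator in \cite{AMT} defines the distance between sites by the sup norm. The discrete Laplacians computed there are the nearest-neighbor ones, and diagonal jumps would change the coefficients in \eqref{syst}. We therefore read the model as a nearest-neighbor one.} For functions $G$ on $\overline\Lambda$ and $H$ on $\Road$ we write $G_z=G(z/N)$ and $H_i=H(i/N)$.

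\subsection{The microscopic model}

A configuration is a pair $(\eta,\xi)\in S_N=\{0,1\}^{\Lambda_N}\times\{0,1\}^{\RoadN}$. A superscript with two sites, as in $\eta^{z,z'}$, exchanges their occupation numbers. A superscript with one site, as in $\eta^z$, flips its occupation number. The Markov process $(\eta_t,\xi_t)$ has generator
\begin{equation}\label{gen}
\begin{aligned}
\LN f(\eta,\xi)={}& dN^2\sum_{\text{bonds }\{z,z'\}}\big[f(\eta^{z,z'},\xi)-f(\eta,\xi)\big]\\
&+DN^2\sum_{\text{bonds }\{i,k\}}\big[f(\eta,\xi^{i,k})-f(\eta,\xi)\big]\\
&+\alpha N\sum_{i}\big(\eta(i,1)-\xi(i)\big)^2\big[f(\eta^{(i,1)},\xi)-f(\eta,\xi)\big]\\
&+\alpha\sum_{i}\big(\eta(i,1)-\xi(i)\big)^2\big[f(\eta,\xi^{i})-f(\eta,\xi)\big]\\
&+\sum_{z=(i,N-1)}\big(b(1-\eta(z))+(1-b)\eta(z)\big)\big[f(\eta^{z},\xi)-f(\eta,\xi)\big].
\end{aligned}
\end{equation}
The first two lines are the diffusions in the field and on the road. The next two are the exchanges, and the last one is the upper reservoir. Probability and expectation for the process with initial law $\mu_N$ are denoted by $\mathbb P_N$ and $\E$.

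\subsection{Functional spaces and weak solutions}

We write $\bk{\cdot,\cdot}_\Lambda$ and $\bk{\cdot,\cdot}_\TT$ for the inner products of $L^2(\Lambda)$ and $L^2(\Road)$, and set
\[
\HH=L^2(\Lambda)\times L^2(\Road),\qquad \CC=C(\overline\Lambda)\times C(\Road).
\]
The inner product $\bk{\cdot,\cdot}_\HH$ is the sum of the two previous ones, and $\|\cdot\|$ is its norm. The traces at $y=0$ and $y=1$ are written $v|_0$ and $v|_1$. They are bounded operators from $H^1(\Lambda)$ to $L^2(\Road)$.

\begin{definition}[Weak solutions]\label{def:weak}
A pair $(v,u)$ is a weak solution of \eqref{syst}--\eqref{data} if:

\smallskip
\noindent\textnormal{\textbf{(W1)}} $v\in L^2(0,T;H^1(\Lambda))$ and $u\in L^2(0,T;L^2(\Road))$;

\smallskip
\noindent\textnormal{\textbf{(W2)}} for all $G\in C^{1,2}([0,T]\times\overline\Lambda)$, $H\in C^{1,2}([0,T]\times\Road)$ and $t\in[0,T]$,
\begin{align}
\bk{v(t),G(t)}_\Lambda-\bk{v_0,G(0)}_\Lambda
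&=\int_0^t\Big[\bk{v,\partial_sG+d\Delta G}_\Lambda-d\bk{v|_1,\partial_yG|_1}_\TT\notag\\
&\qquad\quad+d\bk{v|_0,\partial_yG|_0}_\TT+\alpha\bk{u-v|_0,G|_0}_\TT\Big]ds,\label{weakF}\\
\bk{u(t),H(t)}_\TT-\bk{u_0,H(0)}_\TT
&=\int_0^t\Big[\bk{u,\partial_sH+D\Delta_xH}_\TT+\alpha\bk{v|_0-u,H}_\TT\Big]ds.\label{weakR}
\end{align}
\end{definition}

\subsection{Main result}

Let $\MM$ be the space of pairs of positive measures on $\overline\Lambda$ and $\Road$, each of mass at most $1$, with the weak topology.\footnote{All field measures below are carried by $\Lambda$. For such measures, the weak topologies of $\Lambda$ and $\overline\Lambda$ agree.} The empirical measure $\pi_N(\eta,\xi)\in\MM$ acts on $\Phi=(G,H)\in\CC$ by
\begin{equation}\label{emp}
\bk{\pi_N,\Phi}=\frac1{N^p}\sum_{z\in\Lambda_N}\eta(z)\,G_z+\frac1{N^{p-1}}\sum_{i\in\RoadN}\xi(i)\,H_i .
\end{equation}
We put $\pi_N(t)=\pi_N(\eta_t,\xi_t)$, and call $\mathbb Q_N$ the law of this process on the Skorokhod space $D([0,T];\MM)$.

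\begin{definition}[Associated initial laws]\label{def:assoc}
Let $w_0=(v_0,u_0)$. The laws $\mu_N$ on $S_N$ are associated with $w_0$ if $\bk{\pi_N,\Phi}\to\bk{w_0,\Phi}_\HH$ in $\mu_N$-probability for every $\Phi\in\CC$.
\end{definition}

This amounts to the two separate conditions on the field and on the road in \cite{AMT}, as one sees by taking $H=0$ or $G=0$.

\begin{theorem}[Hydrodynamic limit]\label{th}
Let $w_0=(v_0,u_0)$ be as in \eqref{data}, and let $(\mu_N)$ be associated with $w_0$. Then \eqref{syst}--\eqref{data} has a unique weak solution $w=(v,u)$, and
\begin{equation}\label{main}
\lim_{N\to\infty}\E\Big[\sup_{0\le t\le T}\big|\bk{\pi_N(t),\Phi}-\bk{w(t),\Phi}_\HH\big|\Big]=0\qquad\text{for all }\Phi\in\CC.
\end{equation}
Moreover, $\mathbb Q_N$ converges weakly to the Dirac mass at the path
\[
\pi(t)=\big(v(t,x,y)\,dx\,dy,\ u(t,x)\,dx\big),\qquad t\in[0,T].
\]
\end{theorem}

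\begin{remark}
Theorem \ref{th} contains \cite[Theorem 2.4]{AMT}. Indeed, if $G$ and $H$ depend on time and $t$ is fixed, then \eqref{main} with $\Phi=(G(t),0)$ and $\Phi=(0,H(t))$ gives the two convergences in probability stated there.
\end{remark}

\subsection{The steps of the proof and organisation of the paper}

In Section \ref{s:modes} we introduce the modes and show that the empirical measure decays exponentially along each of them. In Section \ref{s:conv} we deduce that it converges to an explicit series $w$. In Section \ref{s:pde} we check that $w$ is the unique weak solution, which completes the proof. The modes are constructed in the Appendix from a problem in one variable.

\section{Modes and martingales}\label{s:modes}

\subsection{The modes}

A \emph{mode} with eigenvalue $\lambda\ge0$ is a pair $\Phi=(G,H)\in C^\infty(\overline\Lambda)\times C^\infty(\Road)$ such that
\begin{gather}
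d\Delta G=-\lambda G,\qquad D\Delta_xH+\alpha(G|_0-H)=-\lambda H,\label{eig}\\
d\,\partial_yG|_0+\alpha(H-G|_0)=0,\qquad \partial_yG|_1=0.\label{bc}
\end{gather}
In other words, $e^{-\lambda t}\Phi$ is a smooth solution of \eqref{syst}.

\begin{lemma}[Basis of modes]\label{le:basis}
The space $\HH$ has an orthonormal basis $(\Phi_n)_{n\ge1}$ of modes. We denote their eigenvalues by $\lambda_n\ge0$.
\end{lemma}

The proof is in the Appendix.

\subsection{Martingales}

In this subsection $\Phi=(G,H)$ is a fixed mode with eigenvalue $\lambda$, and $f(\eta,\xi)=\bk{\pi_N(\eta,\xi),\Phi}$. The constants in $C$ and $O(\cdot)$ depend only on $\Phi,\lambda,p,d,D,\alpha,T$. We set $\BN f=\LN(f^2)-2f\LN f$. This is the sum, over all transitions, of the rate times the squared increment of $f$.

\begin{lemma}[Approximate eigenfunction]\label{le:drift}
For every configuration,
\[
|\LN f+\lambda f|\le \frac CN\qquad\text{and}\qquad \BN f\le\frac C{N^{p-1}}.
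\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:drift}]
$\bullet$ \emph{The drift.} A flip changes an occupation number $r$ by $1-2r$. For $r,r'\in\{0,1\}$ we have $(r-r')^2(1-2r)=r'-r$ and $(b(1-r)+(1-b)r)(1-2r)=b-r$. Hence, for $z=(i,j)$,
\begin{align*}
\LN\eta(z)&=dN^2\sum_{z'\sim z}\big(\eta(z')-\eta(z)\big)+\mathbf 1_{j=1}\,\alpha N\big(\xi(i)-\eta(z)\big)+\mathbf 1_{j=N-1}\big(b-\eta(z)\big),\\
\LN\xi(i)&=DN^2\sum_{k\sim i}\big(\xi(k)-\xi(i)\big)+\alpha\big(\eta(i,1)-\xi(i)\big).
\end{align*}
Insert this in \eqref{emp} and collect the coefficient of each occupation variable:
\begin{equation}\label{drift}
\LN f=\frac1{N^p}\sum_z\eta(z)\,\widetilde G_z+\frac1{N^{p-1}}\sum_i\xi(i)\,\widetilde H_i+\frac1{N^p}\sum_{z=(i,N-1)}\big(b-\eta(z)\big)G_z,
\end{equation}
where
\begin{align*}
\widetilde G_z&=dN^2\sum_{z'\sim z}(G_{z'}-G_z)+\mathbf 1_{j=1}\,\alpha N(H_i-G_z),\\
\widetilde H_i&=DN^2\sum_{k\sim i}(H_k-H_i)+\alpha(G_{(i,1)}-H_i).
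\end{align*}
By Taylor's formula and \eqref{eig},
\[
\widetilde H_i=-\lambda H_i+O(1/N),\qquad \widetilde G_z=-\lambda G_z+O(1/N)\quad\text{if }2\le j\le N-2.
\]
In the two boundary layers, the horizontal neighbors contribute $O(1)$ and there is a single vertical neighbor, so that
\[
\widetilde G_{(i,1)}=N\big[d\,\partial_yG|_0+\alpha(H-G|_0)\big](i/N)+O(1),\qquad
\widetilde G_{(i,N-1)}=-Nd\,\partial_yG|_1(i/N)+O(1).
\]
Both terms of order $N$ vanish by \eqref{bc}. Thus $\widetilde G_z+\lambda G_z=O(1)$ on these two layers, whose total weight in \eqref{drift} is $2N^{p-1}/N^p=2/N$. The last sum in \eqref{drift} is $O(1/N)$ for the same reason. Since $0\le\eta,\xi\le1$, the first bound follows.

\smallskip
$\bullet$ \emph{The squared increments.} As $G$ and $H$ are Lipschitz, the five lines of \eqref{gen} contribute to $\BN f$ as follows.
\[
\begin{array}{l|c|c|c|c}
\text{transition}&\text{number}&\text{rate at most}&\text{increment of }f&\text{contribution}\\ \hline
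\text{field bond}&O(N^p)&dN^2&O(N^{-p-1})&O(N^{-p})\\
\text{road bond}&O(N^{p-1})&DN^2&O(N^{-p})&O(N^{1-p})\\
\text{lower flip}&N^{p-1}&\alpha N&O(N^{-p})&O(N^{-p})\\
\text{road flip}&N^{p-1}&\alpha&O(N^{1-p})&O(N^{1-p})\\
\text{upper flip}&N^{p-1}&1&O(N^{-p})&O(N^{-p-1})
\end{array}
\]
Summing the last column gives the second bound.
\end{proof}

\begin{proposition}[Decay along a mode]\label{pr:decay}
For every initial law,
\[
\E\Big[\sup_{0\le t\le T}\big|\bk{\pi_N(t),\Phi}-e^{-\lambda t}\bk{\pi_N(0),\Phi}\big|\Big]\le C\big(N^{-1}+N^{-(p-1)/2}\big).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:decay}]
Let $X_t=f(\eta_t,\xi_t)$. Dynkin's formula for the finite Markov chain $(\eta_t,\xi_t)$ and the function $e^{\lambda t}f$ \cite[Appendix 1, Section 5]{KL} states that
\[
M_t=e^{\lambda t}X_t-X_0-\int_0^te^{\lambda s}(\LN f+\lambda f)(\eta_s,\xi_s)\,ds
\]
is a martingale, and that $\E[M_T^2]=\E\int_0^Te^{2\lambda s}\BN f(\eta_s,\xi_s)\,ds$. Multiplying by $e^{-\lambda t}$ and using Lemma \ref{le:drift}, we get
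\[
|X_t-e^{-\lambda t}X_0|\le \frac{CT}N+|M_t|.
\]
By Doob's inequality and Lemma \ref{le:drift}, $\E[\sup_{t\le T}M_t^2]\le4\,\E[M_T^2]\le CN^{1-p}$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Convergence of the empirical measures}\label{s:conv}

From now on, $w$ denotes the series
\begin{equation}\label{series}
w(t)=\big(v(t),u(t)\big):=\sum_{n\ge1}a_n\,e^{-\lambda_nt}\,\Phi_n,\qquad a_n=\bk{w_0,\Phi_n}_\HH .
\end{equation}
Since $\lambda_n\ge0$, it converges in $\HH$ uniformly in $t$. Hence $w\in C([0,T];\HH)$, $w(0)=w_0$, and $\|w(t)\|\le\|w_0\|\le\sqrt2$.

\begin{proposition}[Convergence to the series]\label{pr:conv}
If $(\mu_N)$ is associated with $w_0$, then \eqref{main} holds for the function \eqref{series}, and $\mathbb Q_N$ converges weakly to the Dirac mass at $\pi=(v\,dx\,dy,\,u\,dx)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{pr:conv}]
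$\bullet$ \emph{Continuous test functions.} For $\Phi=(G,H)\in\CC$, let
\[
R(\Phi)=\limsup_{N\to\infty}\E\Big[\sup_{0\le t\le T}\big|\bk{\pi_N(t),\Phi}-\bk{w(t),\Phi}_\HH\big|\Big].
\]
The exclusion rule bounds the empirical measure by a deterministic Riemann sum:
\begin{equation}\label{excl}
|\bk{\pi_N(t),\Phi}|\le\frac1{N^p}\sum_z|G_z|+\frac1{N^{p-1}}\sum_i|H_i|
\ \xrightarrow[N\to\infty]{}\ \int_\Lambda|G|+\int_{\Road}|H|\ \le\ \sqrt2\,\|\Phi\|.
\end{equation}
Therefore $R$ is a seminorm on $\CC$, and $R(\Phi)\le2\sqrt2\,\|\Phi\|$.

This seminorm vanishes on each $\Phi_n$. Indeed, $\bk{\pi_N(0),\Phi_n}$ is bounded and tends to $a_n$ in probability, hence in $L^1$. As $\bk{w(t),\Phi_n}_\HH=a_ne^{-\lambda_nt}$, Proposition \ref{pr:decay} gives $R(\Phi_n)=0$. So, for every finite linear combination $\Psi$ of the $\Phi_n$,
\[
R(\Phi)\le R(\Phi-\Psi)+R(\Psi)\le2\sqrt2\,\|\Phi-\Psi\|.
\]
By Lemma \ref{le:basis}, the right-hand side can be made arbitrarily small. This proves \eqref{main}.

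\smallskip
$\bullet$ \emph{The path space.} If $G,H\ge0$, then \eqref{main} and \eqref{excl} give $0\le\bk{w(t),\Phi}_\HH\le\int G+\int H$. Hence $0\le v(t),u(t)\le1$ almost everywhere, and $\pi$ is a continuous path in $\MM$. Choose a sequence $(\Psi_k)_{k\ge1}$ dense in the unit ball of $\CC$ for the sup norm. The topology of $\MM$ is given by the distance
\[
\varrho(\nu,\nu')=\sum_{k\ge1}2^{-k}\,|\bk{\nu-\nu',\Psi_k}|.
\]
By \eqref{main} and dominated convergence for the series, $\E[\sup_{t\le T}\varrho(\pi_N(t),\pi(t))]\to0$. The uniform distance dominates the Skorokhod distance. Thus $\pi_N\to\pi$ in probability in $D([0,T];\MM)$, and therefore in law.
\end{proof}

\section{Existence and uniqueness of the solution}\label{s:pde}

\begin{proposition}[Well-posedness]\label{pr:pde}
The function \eqref{series} is the unique weak solution of \eqref{syst}--\eqref{data}.
\end{proposition}

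\begin{proof}[Proof of Proposition \ref{pr:pde}]
$\bullet$ \emph{Existence.} Let $(V,U)$ be a solution of \eqref{syst} that is smooth up to the boundary and up to $t=0$. Multiplying the equations by $G$ and $H$ and using Green's formula shows that $(V,U)$ satisfies (W2) with its own initial data. Multiplying them by $V$ and $U$ gives
\[
\frac12\frac{d}{dt}\|(V,U)\|^2=-d\int_\Lambda|\nabla V|^2-D\int_{\Road}|\nabla_xU|^2-\alpha\int_{\Road}(V|_0-U)^2 .
\]
The partial sums $w^m=(v^m,u^m)$ of \eqref{series} are such solutions, and so are their differences. For $m<m'$, we thus have
\[
2d\int_0^T\!\!\int_\Lambda|\nabla(v^{m'}-v^m)|^2\le\|w^{m'}(0)-w^m(0)\|^2\le\sum_{n>m}a_n^2 .
\]
Since $w^m\to w$ in $C([0,T];\HH)$, it follows that $v^m\to v$ in $L^2(0,T;H^1(\Lambda))$. This proves (W1). The traces of $v^m$ then converge to those of $v$ in $L^2(0,T;L^2(\Road))$. Every term of \eqref{weakF} and \eqref{weakR} passes to the limit, which proves (W2).

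\smallskip
$\bullet$ \emph{Uniqueness.} Let $\widehat w=(\widehat v,\widehat u)$ be a weak solution, and let $c(t)=\bk{\widehat w(t),\Phi_n}_\HH$, which is integrable by (W1). Add \eqref{weakF} and \eqref{weakR} for the time-independent pair $(G,H)=\Phi_n$:
\begin{align*}
c(t)-a_n=\int_0^t\Big[&\bk{\widehat v,d\Delta G}_\Lambda+\bk{\widehat u,D\Delta_xH+\alpha(G|_0-H)}_\TT\\
&+\bk{\widehat v|_0,d\,\partial_yG|_0+\alpha(H-G|_0)}_\TT-d\bk{\widehat v|_1,\partial_yG|_1}_\TT\Big]ds .
\end{align*}
The second line vanishes by \eqref{bc}, and the integrand in the first line is $-\lambda_nc(s)$ by \eqref{eig}. So $c(t)=a_n-\lambda_n\int_0^tc(s)\,ds$ for all $t$, that is, $c(t)=a_ne^{-\lambda_nt}$. As $(\Phi_n)$ is a basis, $\widehat w(t)=w(t)$ for all $t\in[0,T]$.
\end{proof}

Propositions \ref{pr:conv} and \ref{pr:pde} together prove Theorem \ref{th}.

\appendix
\section*{Appendix: construction of the modes}
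\addcontentsline{toc}{section}{Appendix: construction of the modes}
\setcounter{section}{1}
\setcounter{equation}{0}

We use two textbook facts. The inclusion $H^1(0,1)\subset C([0,1])$ is compact \cite[Theorem 8.8]{Bre}. A compact self-adjoint operator on a separable Hilbert space has an orthonormal basis of eigenvectors \cite[Theorem 6.11]{Bre}.

\begin{proof}[Proof of Lemma \ref{le:basis}]
$\bullet$ \emph{A problem in the variable $y$.} Fix $\kappa\ge0$. Let $\KK=L^2(0,1)\times\R$ and $\VV=H^1(0,1)\times\R$. For $\phi=(g,h)$ and $\psi=(\tilde g,\tilde h)$ in $\VV$, set
\[
q(\phi,\psi)=d\int_0^1(g'\tilde g'+\kappa g\tilde g)\,dy+D\kappa\,h\tilde h+\alpha\,(g(0)-h)(\tilde g(0)-\tilde h).
\]
The form $q+\bk{\cdot,\cdot}_\KK$ is an inner product on $\VV$, equivalent to the usual one. By the Riesz theorem, there is a bounded operator $A:\KK\to\VV$ such that
\[
q(A\phi,\psi)+\bk{A\phi,\psi}_\KK=\bk{\phi,\psi}_\KK\qquad\text{for all }\phi\in\KK,\ \psi\in\VV.
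\]
As an operator on $\KK$, $A$ is self-adjoint because $q$ is symmetric. It is compact and injective because the inclusion $\VV\subset\KK$ is compact and dense. So $\KK$ has an orthonormal basis of eigenvectors of $A$, with nonzero eigenvalues.

Let $\phi=(g,h)$ be one of them, with $A\phi=\sigma\phi$, and put $\lambda=\sigma^{-1}-1$. Then $\phi\in\VV$ and
\begin{equation}\label{var}
q(\phi,\psi)=\lambda\bk{\phi,\psi}_\KK\qquad\text{for all }\psi\in\VV .
\end{equation}
In particular $\lambda=q(\phi,\phi)\ge0$. Taking $\tilde h=0$ and $\tilde g\in C_c^\infty(0,1)$ gives
\begin{equation}\label{ode}
d(g''-\kappa g)=-\lambda g .
\end{equation}
This equation has constant coefficients, so $g\in C^\infty([0,1])$. After an integration by parts, \eqref{var} becomes
\[
dg'(1)\,\tilde g(1)-\big[dg'(0)+\alpha(h-g(0))\big]\tilde g(0)-\big[-D\kappa h+\alpha(g(0)-h)+\lambda h\big]\tilde h=0 .
\]
The numbers $\tilde g(1)$, $\tilde g(0)$ and $\tilde h$ are arbitrary, so
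\begin{equation}\label{odebc}
g'(1)=0,\qquad dg'(0)+\alpha(h-g(0))=0,\qquad -D\kappa h+\alpha(g(0)-h)=-\lambda h .
\end{equation}

$\bullet$ \emph{Adding the variable $x$.} Let $(e_\ell)$ be the real trigonometric orthonormal basis of $L^2(\Road)$, with $\Delta_xe_\ell=-\kappa_\ell e_\ell$. For each $\ell$, let $(g_{\ell,m},h_{\ell,m})_{m\ge1}$ be the basis of $\KK$ just obtained for $\kappa=\kappa_\ell$. By \eqref{ode} and \eqref{odebc}, the smooth pairs
\[
\big(e_\ell(x)\,g_{\ell,m}(y),\ e_\ell(x)\,h_{\ell,m}\big)
\]
satisfy \eqref{eig} and \eqref{bc}. They form an orthonormal basis of $\HH=L^2(\Road;\KK)$, because this space is the orthogonal sum over $\ell$ of the subspaces $e_\ell\,\KK$.
\end{proof}

\section*{Table of notations}
\addcontentsline{toc}{section}{Table of notations}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
Notation & Meaning\\ \hline
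$\Lambda$, $\Road$ & Macroscopic field and road\\
$\Lambda_N$, $\RoadN$ & Microscopic field and road\\ \hline
$(\eta,\xi)$, $\LN$ & Configuration and generator\\
$\BN f$ & $\LN(f^2)-2f\LN f$\\
$\pi_N$, $\mathbb Q_N$ & Empirical measure and the law of its path\\ \hline
$\HH$, $\CC$, $\MM$ & Pairs of $L^2$ functions, of continuous functions, of measures\\
$\Phi_n$, $\lambda_n$ & Modes and their eigenvalues\\
$w=(v,u)$, $a_n$ & Limit densities and the coefficients of $w_0$\\ \hline
\end{tabular}
\end{center}

\end{document}
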